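# Exact Structure and Dynamics of Bose Polarons across the Mott-Insulator to Superfluid Transition at Large Coordination Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum and dynamics of a mobile impurity near the Mott transition of the Bose-Hubbard model have been described by truncated expansions around the Gutzwiller state. Here, we solve this problem exactly in the limit of large coordination number, for any impurity-boson coupling and any number of excitations. We prove that the many-body wave function converges in norm, uniformly in the volume, to the solution of a single-site problem. The spectral function, residue, effective mass and Ramsey contrast follow in the insulator, in the superfluid and at the critical point. We also prove that the ground-state energy and the density at the impurity site converge throughout the closed Mott lobe. At generic coupling, neither jumps at the critical point in this limit. For the square lattice itself, we derive bounds that exclude the strongly dressed branch and the largest on-site density recently obtained from a two-excitation ansatz.

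---

An impurity moving through a quantum gas forms a polaron, whose properties carry information about the gas [1]. The Bose-Hubbard model allows one to follow this quasiparticle through a quantum critical point (QCP), which separates a Mott insulator (MI) from a superfluid (SF) [2].

Deep in the MI, the binding of bosons or holes to the impurity is understood for immobile bosons [3] and at small hopping [4]. A variational treatment exists for a spin impurity in one dimension [5]. Near the two-dimensional QCP, the problem has been studied with the quantum Gutzwiller method [6,7], and Monte Carlo calculations have given ground-state properties [8,9]. Most recently, Alhyder, Recati and Bruun [10] constructed a wave function with up to two Gutzwiller excitations. They found polaron and molecular states, distinct Ramsey signals in the two phases, and a switch to a strongly dressed branch at the QCP with a jump in the local density. The error of this truncation is not known. The Gutzwiller state itself is controlled by the inverse coordination number $1/z$, as has been proved for the energy and dynamics of the clean bath [11]. Such results do not determine the polaron, whose energy is a difference of order one between extensive quantities.

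Here, we remove the truncation and solve the impurity problem for $z\to\infty$, starting from the exact bath ground state. To our knowledge, this is the first controlled solution for the spectrum and dynamics at arbitrary coupling on both sides of the transition. We then derive bounds valid at every $z$ and use them to test Ref. [10] directly in two dimensions. All proofs are in the Supplemental Material.

***Model and variational ansatz.—*** Consider a connected, translation-invariant periodic lattice of $M$ sites, in which each site $x$ is bonded to $z$ sites $y\sim x$. Examples are the square lattice ($z=4$), hypercubic lattices, and two-dimensional lattices with hopping of longer range. The Hamiltonian is

$$
\begin{aligned}
H&=H_B+T+g\sum_x n_{I,x}n_x,\\
H_B&=\sum_x\epsilon(n_x)-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+\text{h.c.}),\qquad
T=zJ_I-J_I\sum_{\langle xy\rangle}(c_x^\dagger c_y+\text{h.c.}).
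\end{aligned}\tag{1}
$$

Here $a_x$ and $c_x$ annihilate a boson and the impurity, $\epsilon(n)=Un(n-1)/2-\mu n$ with $U>0$, and $g\equiv U_{\rm IB}$. We set $w=zJ>0$ and $w_I=zJ_I>0$. The free impurity has energy $w_I(1-\gamma_k)$, where $\gamma_k=z^{-1}\sum_{y\sim0}e^{ik\cdot y}$. Reference [10] treats $z=4$ and $J_I=J$.

Let $\Omega$ be a grand-canonical ground state of $H_B$ with definite boson number and energy $E_0$. It is positive and translation invariant by the Perron-Frobenius theorem. We denote by $E$ the lowest eigenvalue of $H-E_0$.

By "$z\to\infty$" we mean any sequence of lattices with growing $z$ along which $w,w_I,\mu,g,\gamma_k$ converge at fixed $U$, with $\lim w>0$. The volumes are arbitrary, and the QCP may be approached from either side at any rate. Single-site quantities refer to the limiting parameters.

Gutzwiller theory is built on

$$
h(s)=\epsilon(n)-s(a+a^\dagger),\tag{2}
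$$

with ground state $\phi(s)$ and energy $e(s)$. The order parameter $\psi\ge0$ is the unique minimizer of $e(w\psi)+w\psi^2$, and the minimum is $e_{\rm GW}$. We write $h,e,\phi$ for the values at $s=w\psi$. In the SF, all components $\phi_n$ are positive. In a Mott lobe and on its boundary, $\psi=0$ and $\phi$ is a number state $|\ell\rangle$. The closed lobe with $\ell=1$ is

$$
0<\mu<U,\qquad w\le w_c(\mu)=\Big[\frac{2}{U-\mu}+\frac1\mu\Big]^{-1}.\tag{3}
$$

Instead of counting excitations, we label states by the number of bosons at the impurity site:

$$
W\chi=\sum_{n\ge0}\chi_n|n,k\rangle,\qquad
|n,k\rangle=\frac1{\sqrt M}\sum_xe^{ik\cdot x}c_x^\dagger V_n(x)\,\Omega .\tag{4}
$$

We take $V_n=|n\rangle\langle n|/\sqrt{p_n}$ if $\psi>0$ and $V_n=|n\rangle\langle\ell|/\sqrt{p_\ell}$ if $\psi=0$. Here $p_n$ is the probability of finding $n$ bosons on a site in $\Omega$, and $V_n=0$ if its denominator vanishes. The nonzero states $|n,k\rangle$ are orthonormal, so $\|W\|\le1$. In the SF, Eq. (4) is an on-site Jastrow factor acting on the exact bath state. No symmetry breaking is assumed.

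***Spectrum and wave functions.—*** The ansatz becomes exact, and its amplitudes are governed by

$$
H_{\rm eff}=h-e+g\,n+w_I\big(1-\gamma_k|\phi\rangle\langle\phi|\big).\tag{5}
$$

**Theorem 1.** *As $z\to\infty$, the bare impurity state satisfies $\|c_k^\dagger\Omega-W\phi\|\to0$. For every $\chi\in\ell^2$, $\|W\chi\|\to\|\chi\|$ and, uniformly for bounded times $t$,*

$$
\big\|e^{-i(H-E_0)t}W\chi-We^{-iH_{\rm eff}t}\chi\big\|\to0.\tag{6}
$$

*At fixed parameters off the phase boundary, $\|(H-E_0)|n,k\rangle-WH_{\rm eff}|n\rangle\|=O(z^{-1/2})$ for each $n$.*

Equation (6) also holds for the canonical ground state on the unit-filling line. The projector in Eq. (5) has a simple origin. Hopping amplitudes from the $z$ neighbors add coherently only if the vacated site is left in the state $\phi$.

Theorem 1 implies weak convergence of the impurity spectral function to that of $H_{\rm eff}$ in the state $\phi$. Summing the rank-one term gives the Green's function $[\omega-w_I(1-\gamma_k)-\Sigma(\omega)]^{-1}$, with

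$$
\Sigma(\omega)=\omega-w_I-\Big\langle\phi\Big|\frac1{\omega-w_I-h+e-gn}\Big|\phi\Big\rangle^{-1}.\tag{7}
$$

The self-energy is local, as for the Holstein polaron in infinite dimensions [12]. A nondegenerate line with eigenvector $\chi$ has residue $Z=|\langle\phi|\chi\rangle|^2$. Its energy has derivative $-w_IZ$ with respect to $\gamma_k$, so $m^*/m=1/Z$. From now on we take $k=0$.

In the closed lobe (3), $H_{\rm eff}$ is diagonal, with energies

$$
E_m=\epsilon(m)-\epsilon(1)+gm+w_I(1-\delta_{m1}),\qquad m=0,1,2,\dots\tag{8}
$$

The polaron $m=1$ carries all the spectral weight. The other states are dark, immobile molecules, of which the ansatz contains the whole series. The tip of the lobe is at $\mu=(\sqrt2-1)U$ and $w=(3-2\sqrt2)U$. There, for $J_I=J$, the polaron crosses the dimer at $g=-(5-3\sqrt2)U\simeq-0.757U$. For $m\ge2$, the step $m\to m+1$ occurs at $g=\mu-mU$.

In the SF, $H_{\rm eff}$ has negative off-diagonal elements connecting all $n$. Its lowest line is therefore nondegenerate, analytic in $g$, and has $Z>0$. The polaron-molecule crossings become crossovers, as seen in Monte Carlo calculations [8].

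On the unit-filling line just above the tip, $s=w\psi$ is small, with $\psi^2\simeq9.6\,(w-w_c)/U$. We have $H_{\rm eff}\phi=gn\phi$ and $(n-1)\phi=(s/\mu)(|2\rangle-|0\rangle)+O(s^2)$. Let $\Delta_m=E_m-E_1$. When the $E_m$ are distinct, second-order perturbation theory in $s$ gives, up to $O(s^4)$,

$$
E_{\rm pol}=g-\Big(\frac{gs}{\mu}\Big)^2\Big(\frac1{\Delta_0}+\frac1{\Delta_2}\Big),\qquad
Z_{0,2}=\Big(\frac{gs}{\mu\Delta_{0,2}}\Big)^2,\qquad Z_1=1-Z_0-Z_2.\tag{9}
$$

The polaron energy and residue are thus continuous at the QCP, with kinks, and the dimer gains weight in proportion to the condensate density. At $\Delta_2=0$, the crossing opens into a gap $2|g|s/\mu\propto\sqrt{w-w_c}$.

As a check, take $g=U$ and $J_I=J$, where the impurity behaves as a bath boson. The commutator $[h,a]=(\mu-Un)a+s$ shows that $a\phi$ is an eigenvector of $H_{\rm eff}$ with energy $\mu+w$. Its residue is the condensate fraction $\psi^2/\bar n$, as the $SU(2)$ symmetry requires.

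***Polaron cloud.—*** Theorem 1 alone would allow a dark state of lower energy in which the bath is rearranged. The next result excludes this in the MI and at the transition. Let $G(r)=\sum_x\langle n_{I,x}n_{x+r}\rangle$ be the boson density at displacement $r$ from the impurity, in a ground state with definite boson number.

**Theorem 2.** *If the limiting parameters lie in the closed lobe (3), then $E\to\min_mE_m$ as $z\to\infty$. If the minimizing $m$ is unique, then $G(0)\to m$.*

This includes sequences that reach the QCP from the SF. Except at the discrete crossing values of $g$, any jump of $E$ or $G(0)$ at the QCP therefore vanishes as $z\to\infty$. At the tip with $J_I=J$ and $g=-1.5U$, the ground state is the dimer on both sides, with $E\to-2.24U$ and $G(0)\to2$.

The following bounds require no limit.

**Theorem 3.** *Let $g\le0$, $\mu\ge0$ and $\mu+w<2U$, and define*

$$
\nu_0=1+\frac{\mu+|g|+w}{U},\qquad \nu_1=\frac{2U+w\nu_0/(2z)}{2U-\mu-w}.
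$$

*For every $z$ and $M$,*

$$
G(r)\le\nu_0+\frac{w_I}U,\qquad
E\ge\min_m\big[\epsilon(m)-\epsilon(1)+(g-w)m\big]-w\nu_1.\tag{10}
$$

*If $\Omega$ has unit filling and $g\le-U$, then also $E\le E_2$.*

Take the square lattice with $g=-1.5U$, $4J/U=0.175$ and $\mu=(\sqrt2-1)U$, the near-critical point studied in Ref. [10]. Then $\nu_0\simeq3.089$, $\nu_1\simeq1.466$, and the minimum in Eq. (10) is $-2.853U$, at $m=3$. Hence

$$
E\ge-3.11\,U.\tag{11}
$$

For any $0\le\mu\le U/2$ and $4J/U\le0.175$, the bound is still $E\ge-3.30U$. The branch at about $-3.4U$, to which the ground state of Ref. [10] switches at the QCP, therefore does not exist in the two-dimensional model.

Likewise, at $4J/U=0.30$, Eq. (10) gives $G(0)\le3.1+\mu/U$. The value $3.9$ reported there would require $\mu\ge0.8U$, whereas the unit-filling line leaves the lobe near $0.4U$.

A likely cause, on which the bounds do not rely, is the treatment of Gutzwiller excitations as free bosons. Two particle excitations on one site then cost $2(U-\mu)$ rather than $3U-2\mu$, which lowers the three-boson molecule by $U$. The other attractive branch of Ref. [10], near $-2.3U$, lies close to our dimer energy $E_2$.

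***Polaron formation dynamics.—*** By Theorem 1, the Ramsey amplitude after injection of the impurity converges to

$$
A(t)=\langle\phi|e^{-iH_{\rm eff}t}|\phi\rangle .\tag{12}
$$

The probability of finding $n$ bosons at the impurity site converges to $|\langle n|e^{-iH_{\rm eff}t}|\phi\rangle|^2$.

In the MI and at the QCP, $|A(t)|=1$. Just inside the SF, Eq. (9) gives

$$
1-|A(t)|^2\simeq4\sum_{m=0,2}Z_m\sin^2(\Delta_mt/2),\tag{13}
$$

so the depth of the beats measures $\psi^2$. At the polaron-dimer resonance, $|A(t)|\to|\cos(gst/\mu)|$ as $s\to0$ at fixed $st$. The contrast then oscillates fully, with a period diverging as $(w-w_c)^{-1/2}$. Since $H_{\rm eff}$ has a discrete spectrum, revivals recur throughout the SF. Irreversible decay is a finite-$z$ effect.

***Conclusion and outlook.—*** We obtained the wave function, spectrum and dynamics of the Bose-Hubbard polaron across the MI-SF transition, exactly for $z\to\infty$ and at any coupling. The solution confirms the polaron and molecular states of Ref. [10] and extends them to any number of bound bosons. It has no jump at the QCP at generic coupling, and the branch responsible for the predicted switch is excluded already at $z=4$.

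Two questions remain open. First, Theorems 1 and 2 give neither numerical values at $z=4$ nor the $O(2)$ exponents of the critical window at fixed $z$. Second, strictly inside the SF we have found all lines with nonvanishing weight and shown that $\limsup E$ is at most the lowest eigenvalue of $H_{\rm eff}$. We have not excluded a lower, dark state there.

---

# Supplemental Material

Constants $C$ are independent of $z$ and $M$. Sections S1 and S2 concern the clean bath and serve only as tools. The Gutzwiller functional is also studied in Ref. [13]. The reduction to one site and its neighbors follows Ref. [11], and the use of coherent states follows the idea of c-number substitution [14].

## S1. Gutzwiller bath

**Lemma 1.** *The function $u(\rho)=e(0)-e(\sqrt\rho)$ has $u'>0$ and $u''<0$ for $\rho>0$, and is $O(\rho^{2/3})$ at large $\rho$.*

*Proof.* Let $s=\sqrt\rho$. The growth bound follows from $a+a^\dagger\le s^{-1/3}n+s^{1/3}$. In terms of $r_n=\sqrt{n+1}\,\phi_{n+1}/(s\phi_n)>0$, the eigenvalue equation is

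$$
\epsilon(n)-e=n/r_{n-1}+\rho r_n,\tag{S1}
$$

where the first term on the right is absent for $n=0$. The Hellmann-Feynman theorem gives $u'=\langle a\rangle/s=\sum_n\phi_n^2r_n\equiv\bar r>0$.

We first show that $r_n$ decreases strictly. Subtracting consecutive equations gives

$$
\epsilon(n+1)-\epsilon(n)=\frac1{r_n}+n\Big(\frac1{r_n}-\frac1{r_{n-1}}\Big)+\rho(r_{n+1}-r_n).
$$

Suppose $r_{i+1}\ge r_i$ with $i$ minimal, and let $j>i$ be the first index with $r_{j+1}<r_j$. Such a $j$ exists, since otherwise Eq. (S1) makes $r_n$ grow like $n^2$ and $\phi$ is not normalizable. Then

$$
\epsilon(i+1)-\epsilon(i)\ge1/r_i\ge1/r_j>\epsilon(j+1)-\epsilon(j),
$$

which contradicts the convexity of $\epsilon$.

It follows that $S_n=\sum_{j\le n}\phi_j^2(r_j-\bar r)>0$. Differentiate Eq. (S1) in $\rho$, multiply by $\phi_n^2$, and use $\phi_{n+1}^2/\phi_n^2=\rho r_n^2/(n+1)$. The sum over $n$ telescopes to $\rho\phi_n^2r_n'=-S_n<0$. Summation by parts gives $\sum_n(\phi_n^2)'r_n=-\sum_nS_n(1/\rho+2r_n'/r_n)$. Therefore

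$$
u''=2\sum_n\frac{r_n'}{r_n}\big(\phi_n^2r_n-S_n\big),\qquad
\phi_n^2r_n-S_n=\sum_{j\le n}\phi_j^2\Big(\bar r-\frac{j}{\rho r_{j-1}}\Big).
$$

The last sum is positive, because $j/(\rho r_{j-1})$ increases with $j$ and has mean $\bar r$. Hence $u''<0$. ∎

Thus $w\psi^2-u(w^2\psi^2)$ is strictly convex in $\psi^2$, and its minimizer is unique. The product state of $\phi$ has energy $e_{\rm GW}$ per site, so $E_0/M\le e_{\rm GW}$. Together with $E_0/M\ge\epsilon(\bar n)-w\bar n$, this bounds the density $\bar n$.

For $0<\mu<U$, perturbation theory gives $u=\rho/w_c-b\rho^2+\dots$, with

$$
b=\frac1{w_c}\Big[\frac2{(U-\mu)^2}+\frac1{\mu^2}\Big]-\frac6{(U-\mu)^2(3U-2\mu)}.
$$

This yields Eq. (3) and $\psi^2\simeq(w-w_c)/(2bw_c^4)$, with $b\simeq59.9/U^3$ at the tip. By concavity, $u(\rho)<\rho/w_c$ for $\rho>0$, and $\langle a\rangle_{\phi(s)}\le s/w_c$.

## S2. Local structure of the exact bath state

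Let $B_x=z^{-1}\sum_{y\sim x}a_y$, so that $[B_x,B_x^\dagger]=1/z$. The terms of $H_B$ involving $x$ are $\epsilon(n_x)-w(a_x^\dagger B_x+\text{h.c.})$. An overbar on a site operator denotes its average over $y\sim x$.

Introduce an auxiliary mode $v$ in its vacuum, and set $\tilde B=B_x+\kappa v$ and $\sigma^2=[\tilde B,\tilde B^\dagger]=1/z+\kappa^2$. Let $\Pi_\alpha$ be $(\pi\sigma^2)^{-1/2}$ times the projector on the coherent state of this mode with $\tilde B=\alpha$. Write $\Phi_\alpha=\Pi_\alpha\Phi$ for a normalized state $\Phi$. All integrals are over $d^2\alpha$. The standard coherent-state identities are

$$
\begin{gathered}
\int\{1,\alpha,|\alpha|^2\}\,\Pi_\alpha^2=\{1,\tilde B,\tilde B\tilde B^\dagger\},\qquad
\tilde B\Pi_\alpha=\alpha\Pi_\alpha,\qquad \Pi_\alpha\tilde B^\dagger=\bar\alpha\Pi_\alpha,\\
\int\|\Pi_\alpha(\tilde B-\alpha)\Phi\|^2=\sigma^2,\qquad
\int\Pi_\alpha X\Pi_\alpha=\mathbb E\,D^\dagger XD .
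\end{gathered}\tag{S2}
$$

Here $D$ displaces $\tilde B$ by a centered complex Gaussian of variance $\sigma^2$. The last identity is checked on $X=e^{\lambda\tilde B^\dagger-\bar\lambda\tilde B}$, where both sides equal $e^{-\sigma^2|\lambda|^2}X$.

The displacement shifts every $a_y$ with $y\sim x$ by the same $\xi$, of variance $(z\sigma)^{-2}$. It shifts $v$ with variance $\kappa^2/\sigma^2\le1$. Consequently, the measurement $\{\Pi_\alpha\}$ does not raise the mean hopping energy, and it changes each $\langle\epsilon(n_y)\rangle$ by

$$
\delta=\frac{2U\langle n_y\rangle-\mu}{(z\sigma)^2}+\frac U{(z\sigma)^4}.\tag{S3}
$$

We take $\kappa=0$ everywhere except in Lemma 3.

For $\alpha=|\alpha|e^{i\theta}$, let $Q$ project off the single-site state $e^{i\theta n}\phi$.

**Lemma 2.** *The quantity*

$$
\eta^2=\int\langle\Omega_\alpha|(|\alpha|-\psi)^2+Q_x+\bar Q|\Omega_\alpha\rangle
$$

*tends to zero. It is $O(1/z)$ at fixed parameters off the phase boundary.*

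*Proof.* Define the single-site operator

$$
F(\alpha)=\epsilon(n)-w(\alpha a^\dagger+\bar\alpha a)+w|\alpha|^2-e_{\rm GW}\ge0,
$$

and let $R=\int|\alpha|^2\|\Omega_\alpha\|^2$. By Eqs. (S2) and (S3),

$$
\begin{aligned}
\int\langle\Omega_\alpha|F_x|\Omega_\alpha\rangle&=\langle\epsilon\rangle-2w\,{\rm Re}\langle a_x^\dagger B_x\rangle+wR-e_{\rm GW},\\
\int\langle\Omega_\alpha|\bar F|\Omega_\alpha\rangle&=\langle\epsilon\rangle+\delta-wR-e_{\rm GW}.
\end{aligned}
$$

By translation invariance, the sum equals $2(E_0/M-e_{\rm GW})+\delta\le C/z$. If the parameters vary along the sequence, using their limits in $F$ adds $o(1)$, because the density is bounded.

By Lemma 1, the lowest eigenvalue $f(|\alpha|)$ of $F$ vanishes only at $|\alpha|=\psi$ and grows quadratically at infinity. Near $|\alpha|=\psi$ it is separated from the rest of the spectrum, and its eigenvector $e^{i\theta n}\phi(w|\alpha|)$ is smooth in $|\alpha|$. Hence, for every $\varepsilon>0$,

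$$
(|\alpha|-\psi)^2+Q\le\varepsilon+C_\varepsilon F(\alpha).
$$

One may take $\varepsilon=0$ if $f''(\psi)>0$. This holds in the SF because $u''<0$, and inside a lobe because $wu'(0)<1$. ∎

The proof of Theorem 1 uses only that $\Omega$ is a translation-invariant eigenstate with $E_0/M\le e_{\rm GW}+o(1)$. The canonical ground state on the unit-filling line satisfies this too. To see it, project the product state of $\phi$ onto $M$ bosons. If $\psi=0$, the state is unchanged. If $\psi>0$, its two-site density matrix converges to the phase-averaged product by the local central limit theorem.

## S3. Variational ansatz and impurity-bath vertices

We write $X\approx Y$ if $\|X-Y\|\le C(\eta+z^{-1/2})$, up to a further $o(1)$ if the parameters vary. Here $C$ may depend on the occupation numbers involved. Let $P_{mn}=|m\rangle\langle n|_x$ and $P_n=P_{nn}$, which commute with $\Pi_\alpha$. Norms are evaluated through $\|X\|^2=\int\|\Pi_\alpha X\|^2$.

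*Bare state.* Since $\|P_n(1-Q_x)\Omega_\alpha\|=\phi_n\|(1-Q_x)\Omega_\alpha\|$, Lemma 2 gives $\|(\sqrt{p_n})_n-\phi\|\le2\eta$. If $\psi>0$, then $c_k^\dagger\Omega=W\sqrt p$ exactly. If $\psi=0$, then $p_\ell\to1$. In both cases $c_k^\dagger\Omega\approx W\phi$, and each $|n,k\rangle$ is eventually normalized. This proves the first two claims of Theorem 1.

*Bath energy for $\psi>0$.* By Eq. (S2) and Lemma 2, we may replace $\Pi_\alpha B_x\Omega$ by $\psi e^{i\theta}\Omega_\alpha$ and $\Pi_\alpha B_x^\dagger\Omega$ by $\psi e^{-i\theta}\Omega_\alpha$. The operators

$$
e^{i\theta}\phi_{n+1}P_{n+1,n}-\phi_nP_{n+1}\quad\text{and}\quad e^{-i\theta}\phi_nP_{n,n+1}-\phi_{n+1}P_n
$$

annihilate $e^{i\theta n}\phi$, so they act only on $Q_x\Omega_\alpha$. Therefore

$$
P_{n+1,n}B_x\Omega\approx\psi\frac{\phi_n}{\phi_{n+1}}P_{n+1}\Omega,\qquad
P_{n,n+1}B_x^\dagger\Omega\approx\psi\frac{\phi_{n+1}}{\phi_n}P_n\Omega.\tag{S4}
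$$

Now $(H_B-E_0)P_n\Omega=[H_B,P_n]\Omega$, and

$$
[H_B,P_n]=-w\big(\sqrt{n+1}\,P_{n+1,n}-\sqrt n\,P_{n,n-1}\big)B_x-w\big(\sqrt n\,P_{n-1,n}-\sqrt{n+1}\,P_{n,n+1}\big)B_x^\dagger .
$$

Insert Eq. (S4), and use $h\phi=e\phi$ and $\sqrt{p_n}\approx\phi_n$. With $s=w\psi$, the result is

$$
(H_B-E_0)V_n\Omega\approx\big[(\epsilon(n)-e)V_n-s\sqrt{n+1}\,V_{n+1}-s\sqrt n\,V_{n-1}\big]\Omega.\tag{S5}
$$

*Bath energy for $\psi=0$.* Here $\|B_x\Omega\|^2\le\|B_x^\dagger\Omega\|^2=R\le\eta^2$. The hopping terms in $[H_B,P_{n\ell}]\Omega$ are thus $\approx0$. Equation (S5) holds with $s=0$ and $e=\epsilon(\ell)$.

*Impurity hopping.* Let $O=|n\rangle\langle n|$ if $\psi>0$ and $O=|n\rangle\langle\ell|$ if $\psi=0$. Its expectation value $o$ in $e^{i\theta n}\phi$ is independent of $\theta$. Put $\tilde O=O-o$ and

$$
Y=z^{-1}\sum_{y\sim x}e^{ik\cdot(y-x)}\tilde O_y .
$$

Decompose $\tilde O=\tilde OQ+N$, where $N=Q\tilde O(1-Q)$. For $y\ne y'$ and any vector $\Phi$,

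$$
|\langle\Phi|N_y^\dagger N_{y'}|\Phi\rangle|=|\langle N_{y'}^\dagger\Phi|N_y^\dagger\Phi\rangle|\le C\|Q_y\Phi\|\,\|Q_{y'}\Phi\|.
$$

The terms with $y=y'$ contribute $O(1/z)$ to $\|Y\Phi\|^2$. Hence $\|Y\Phi\|^2\le C\langle\Phi|\bar Q+1/z|\Phi\rangle$. Taking $\Phi=\Omega_\alpha$ and using Eq. (S2), we find

$$
\mathbb E\|YD\Omega\|^2=\int\|Y\Omega_\alpha\|^2\le C(\eta^2+1/z).
$$

Since $O$ has finitely many matrix elements, $\|D^\dagger YD-Y\|\le C|\xi|$, with $\mathbb E|\xi|^2=1/z$. Thus $Y\Omega\approx0$, that is,

$$
z^{-1}\sum_{y\sim x}e^{ik\cdot(y-x)}V_n(y)\Omega\approx\gamma_k\phi_n\Omega.
$$

Combined with $c_k^\dagger\Omega\approx W\phi$, this gives $T|n,k\rangle\approx w_I|n,k\rangle-w_I\gamma_k\phi_nW\phi$.

The interaction acts exactly as $gn$ on $|n,k\rangle$. Errors at different impurity positions are orthogonal, so the factor $M^{-1/2}$ in Eq. (4) removes all dependence on the volume. Altogether,

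$$
(H-E_0)|n,k\rangle\approx WH_{\rm eff}|n\rangle.\tag{S6}
$$

This proves the last claim of Theorem 1. By the variational principle, it also shows that $\limsup E$ is at most the lowest eigenvalue of $H_{\rm eff}$.

## S4. Time evolution and Ramsey contrast

Let $\chi$ be normalized with finite support. Let $\chi^{(m)}(t)$ be its evolution under $H_{\rm eff}$ compressed to $n\le m$. Energy conservation and $H_{\rm eff}\ge Un^2/4-C$ give $|\chi_m^{(m)}(t)|\le C/m$, with $C$ independent of $m$ and $t$. The part of $H_{\rm eff}\chi^{(m)}(t)$ with $n>m$ therefore has norm at most

$$
l_m=Cm^{-1/2}+w_I\Big(\sum_{n>m}\phi_n^2\Big)^{1/2},
$$

which tends to zero as $m\to\infty$. Let $d_n$ be the norm of the error in Eq. (S6). Duhamel's formula gives

$$
\begin{aligned}
\|e^{-iH_{\rm eff}t}\chi-\chi^{(m)}(t)\|&\le|t|\,l_m,\\
\|e^{-i(H-E_0)t}W\chi-W\chi^{(m)}(t)\|&\le|t|\Big(l_m+\sum_{n\le m}d_n\Big).
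\end{aligned}
$$

Taking $z\to\infty$ and then $m\to\infty$ proves Eq. (6) for such $\chi$. It extends to all $\chi$ because $\|W\|\le1$. This completes the proof of Theorem 1. ∎

## S5. Ground state and polaron density cloud

Assume that the limiting parameters satisfy Eq. (3). Define $\Theta=\epsilon(n)-\epsilon(1)\ge0$. Then $n^2\le C(1+\Theta)$ and $1-|1\rangle\langle1|\le C\Theta$. In this section, $\Theta$, $u$, $w$ and $w_c$ take their values along the sequence.

We need two inequalities. First, putting site $x$ in the state $|1\rangle$ shows that the terms of $H_B$ not involving $x$ are bounded below by $E_0-\epsilon(1)$. Hence

$$
H_B-E_0\ge\Theta_x-w(a_x^\dagger B_x+\text{h.c.}).\tag{S7}
$$

Second, $u(\rho)\le\rho/w_c$ implies $\Theta-w_c(\alpha a^\dagger+\bar\alpha a)+w_c|\alpha|^2\ge0$. Averaging over $y\sim x$ in the measured state, as in Lemma 2, gives for any state

$$
w_c\langle B_xB_x^\dagger\rangle\le\langle\bar\Theta_x\rangle+C(1+\langle\bar\Theta_x\rangle)/z.\tag{S8}
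$$

The key step is that no state of bounded excitation energy can rearrange the neighborhood of a site, even at the QCP.

**Lemma 3.** *For every fixed $\lambda>0$, $\lambda\bar\Theta_x\le H_B-E_0+o(1)$ as an operator inequality.*

*Proof.* For $z>\lambda$, let $\Phi$ be a ground state of $H'=H_B-\lambda\bar\Theta_x$. Let $q=\max_y\langle\Theta_y\rangle_\Phi$, attained at the site $y$. Since $H'\ge E_0-\lambda q$, it suffices to show that $q\to0$.

We build a trial state as follows. Measure $B_y$ as in Sec. S2, now with $\sigma=z^{-1/3}$. Then discard the auxiliary mode and reset site $y$ to the ground state of

$$
K_\alpha=\Theta_y-w(\alpha a_y^\dagger+\bar\alpha a_y),
$$

whose energy is $-u(w^2|\alpha|^2)$. Let $R=\int|\alpha|^2\|\Phi_\alpha\|^2=\langle B_y^\dagger B_y\rangle+\sigma^2$. The energy balance has three parts.

- By Eq. (S3), the terms of $H'$ not involving $y$ rise by at most $C(1+q)/(z\sigma^2)$.
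- Before the operation, the terms involving $y$ have energy at least $\int\langle\Phi_\alpha|K_\alpha|\Phi_\alpha\rangle-\lambda q/z$.
- Afterwards, their energy is at most $-\int u(w^2|\alpha|^2)\|\Phi_\alpha\|^2+C\sigma\sqrt R$.

The last estimate uses $|\langle a\rangle|\le w|\alpha|/w_c$ in the reset state, together with $\int\|(B_y-\alpha)\Phi_\alpha\|^2=\kappa^2\int\|v\Phi_\alpha\|^2\le\sigma^2$.

Write $\varepsilon=C(1+q)z^{-1/3}$. Equation (S8) gives $R\le(q+\varepsilon)/w_c$. Since $\Phi$ is a ground state, the energy cannot decrease, so

$$
\int\langle\Phi_\alpha|K_\alpha|\Phi_\alpha\rangle\le-\int u(w^2|\alpha|^2)\|\Phi_\alpha\|^2+\varepsilon.\tag{S9}
$$

For $0<\beta<1$, the concavity of $u$ implies

$$
K_\alpha\ge\beta\Theta_y-(1-\beta)\,u\Big(\frac{w^2|\alpha|^2}{(1-\beta)^2}\Big)\ge\beta\Theta_y-\frac{u(w^2|\alpha|^2)}{1-\beta}.
$$

Insert this into Eq. (S9) and apply Jensen's inequality:

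$$
q\le\frac1{1-\beta}\,u\Big(\frac{w^2(q+\varepsilon)}{w_c}\Big)+\frac\varepsilon\beta .
$$

Choose $\beta=z^{-1/6}$. Because $u=O(\rho^{2/3})$, $q$ stays bounded, and every limit point obeys $q\le u(w^2q/w_c)$. If $q>0$, the right side is strictly less than $(w/w_c)^2q\le q$, a contradiction. Hence $q\to0$. ∎

*Proof of Theorem 2.* Equation (S6) gives $\limsup E\le\min_mE_m$. For the lower bound, write the normalized ground state as $\sum_xc_x^\dagger\Psi_x$. Set $\langle\!\langle O_x\rangle\!\rangle=\sum_x\langle\Psi_x|O_x|\Psi_x\rangle$ and $X=\langle\!\langle H_B-E_0\rangle\!\rangle\ge0$.

Lemma 3 with $\lambda=1$ and Eq. (S8) give $\langle\!\langle B_x^\dagger B_x\rangle\!\rangle\le C(1+X)$. Equation (S7) then gives $\langle\!\langle n_x^2\rangle\!\rangle\le C(1+X)$. Since $T\ge0$, we also have $X+g\langle\!\langle n_x\rangle\!\rangle\le E\le C$. Thus $X$ and $\langle\!\langle n_x^2\rangle\!\rangle$ are bounded.

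As $\lambda$ in Lemma 3 is arbitrary, $\langle\!\langle\bar\Theta_x\rangle\!\rangle\to0$. By Eq. (S8), $\langle\!\langle B_x^\dagger B_x\rangle\!\rangle\to0$ as well. Equation (S7) and the Cauchy-Schwarz inequality now yield

$$
X\ge\langle\!\langle\Theta_x\rangle\!\rangle-o(1).
$$

For the kinetic energy, let $Q_x=1-|1\rangle\langle1|_x$ and insert $1=(1-Q_x)(1-Q_y)+Q_x+(1-Q_x)Q_y$. This gives

$$
|\langle\Psi_x|\Psi_y\rangle|\le\tfrac12\|(1-Q_x)\Psi_x\|^2+\tfrac12\|(1-Q_y)\Psi_y\|^2+\|\Psi_x\|\|Q_x\Psi_y\|+\|Q_y\Psi_x\|\|\Psi_y\|.
$$

Summing over bonds, we obtain

$$
\langle T\rangle\ge w_I\langle\!\langle Q_x\rangle\!\rangle-2w_I\langle\!\langle\bar Q_x\rangle\!\rangle^{1/2},
$$

and the last term tends to zero.

Let $\pi_m$ be the probability of finding $m$ bosons at the impurity site. Adding the three contributions to the energy gives

$$
E\ge\sum_m\pi_mE_m-o(1).
$$

Hence $E\to\min_mE_m$, and $\pi$ concentrates on the minimizers. Its second moment is bounded, so $G(0)\to m$ when the minimizer is unique. ∎

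## S6. Bounds at finite coordination number

We now prove Theorem 3. In a grand-canonical ground state of a Hamiltonian $H$, $\langle L^\dagger[H,L]\rangle\ge0$ for every operator $L$ acting on the bosons and the impurity position. We use

$$
a_y^\dagger[H_B,a_y]=-Un_y(n_y-1)+\mu n_y+w\,a_y^\dagger B_y.\tag{S10}
$$

*Density.* Take $L=\sum_xn_{I,x}a_{x+r}$, and let $\Gamma_r=\langle\!\langle n_{x+r}^2\rangle\!\rangle^{1/2}\ge G(r)$. The kinetic contribution is

$$
\langle L^\dagger[T,L]\rangle=\frac{w_I}z\sum_x\sum_{y\sim x}\big[\langle n_{x+r}\Psi_x|\Psi_y\rangle-\langle a_{x+r}\Psi_x|a_{y+r}\Psi_y\rangle\big].
$$

The second overlap is nonnegative because the ground state is positive in the occupation basis. The expression is therefore at most $w_I\Gamma_r$. The interaction contributes at most $|g|G(r)$. At the displacement $r$ that maximizes $\Gamma_r$, Eq. (S10) then gives

$$
U\Gamma_r^2\le(U+\mu+|g|+w+w_I)\Gamma_r .
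$$

This is the first bound in Eq. (10).

*Lower bound on the energy.* Since $T\ge0$, $E+E_0$ is at least the ground-state energy of $H_B+gn_0$. In that ground state, take $L=a_y$. At the site of largest density, Eq. (S10) gives $\langle n_y\rangle\le\nu_0$.

Next, let $\nu=\max_{y\ne0}\langle n_y\rangle$. At most one neighbor of the maximizing site is the origin, so $\langle a_y^\dagger B_y\rangle\le\nu+\nu_0/(2z)$. Using $n(n-1)\ge2(n-1)$, we find

$$
2U(\nu-1)\le(\mu+w)\nu+w\nu_0/(2z),
$$

that is, $\nu\le\nu_1$. Equation (S7) holds for all parameters. Combining it with $a_0^\dagger B_0+\text{h.c.}\le n_0+B_0^\dagger B_0$ and $\langle B_0^\dagger B_0\rangle\le\nu_1$ gives the second bound in Eq. (10).

*Upper bound on the energy.* At unit filling, take the normalized trial state $(2M)^{-1/2}\sum_xc_x^\dagger a_x^\dagger\Omega$. Its energy relative to $E_0$ is

$$
U-\mu+2g+w_I+\tfrac12(U+g)\big(\langle n_x^2\rangle-1\big)-\tfrac12(w+w_I)\langle a_x^\dagger B_x\rangle,
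$$

with expectation values taken in $\Omega$. The first four terms equal $E_2$. For $g\le-U$, the remaining two are nonpositive, because $\langle n_x^2\rangle\ge1$ and $\Omega$ is positive. Hence $E\le E_2$. ∎
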